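\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\greg}{\mathfrak{g}_{\mathrm{reg}}}
\newcommand{\Fam}{\mathfrak{X}_{\mathrm{reg}}(H)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Regular Hessenberg varieties]{A short proof of vanishing and reducedness for regular Hessenberg varieties}
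\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be a regular element of a complex semisimple Lie algebra, and let $H$ be a Hessenberg space containing the negative simple root spaces. Abe, Fujita, and Zeng proved that the structure sheaf of the Hessenberg variety $X(x,H)$ has no higher cohomology, and that the family of these varieties has reduced fibers. We give a short proof of both theorems, uniform in $x$ and in the Lie type. The main step finds a smooth point on every component of the Hessenberg scheme by means of Borel's fixed point theorem and Krull's height theorem. No affine paving, Jordan normal form, or elimination of variables is needed.
\end{abstract}

\maketitle

\section{Introduction}
Hessenberg varieties form a class of subvarieties of the flag variety, defined in all Lie types by De Mari-Procesi-Shayman (\cite{DMPS}). The regular ones include the toric variety of the Weyl chambers and the Peterson variety, and they enter the proof of the Shareshian-Wachs conjecture by Brosnan-Chow (\cite{BrCh}). Precup (\cite{Precup}) determined their dimensions and showed when they are irreducible. Building on her work, Abe-Fujita-Zeng (\cite{AFZ}) proved two theorems on their algebraic geometry. The purpose of this paper is to give a simpler proof of these two theorems.

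Fix a simply connected complex semisimple group $G$ and a Borel subgroup $B$, with Lie algebras $\fg\supset\fb$. To an element $x\in\fg$ and a Hessenberg space $H$, that is, a $\fb$-submodule with $\fb\subseteq H\subseteq\fg$, one attaches the Hessenberg variety
\begin{align*}
X(x,H)\coloneqq\{gB\in G/B\mid \Ad(g^{-1})x\in H\},
\end{align*}
taken with its reduced structure. We write $\greg$ for the open set of regular elements, those whose centralizer has dimension equal to the rank of $\fg$. As in \cite{AFZ}, the space $H$ is always assumed to contain the negative simple root spaces (condition \eqref{eq:dagger} below). For regular $x$, the variety $X(x,H)$ need not be smooth or even normal (\cite{Kostant96}, \cite{IY}). Nevertheless, the following holds.

\begin{theorem}[{\cite[Theorem 1.1]{AFZ}}]\label{thm:vanishing}
For every $x\in\greg$, the variety $X=X(x,H)$ satisfies
\begin{align*}
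H^i(X,\cO_X)=0\quad(i>0).
\end{align*}
\end{theorem}

The second theorem concerns the variety
\begin{align*}
\Fam\coloneqq\{(gB,x)\in G/B\times\greg\mid \Ad(g^{-1})x\in H\}
\end{align*}
and its projection $\pi\colon\Fam\to\greg$.

\begin{theorem}[{\cite[Theorem 1.2]{AFZ}}]\label{thm:fibers}
For every closed point $x\in\greg$, the fiber of $\pi$ over $x$ is a reduced scheme.
\end{theorem}

The difficulty in both theorems is to show that the equations $\Ad(g^{-1})x\in H$ define a reduced scheme $\cZ(x,H)$ of the expected dimension. The proof in \cite[Sects.\ 2 and 3]{AFZ} takes the dimension and the irreducibility from \cite{Precup}, where they are derived from an affine paving. It then puts $x$ in Jordan form, expands the equations on one chart, and eliminates variables, with the help of a matching of roots that is checked for each root system separately. The later papers known to us that need these results in this generality quote them from \cite{AFZ} (e.g.\ \cite{BaCr}, \cite{GS}).

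We replace all of this, including Precup's theorem, by one observation. Locally, $\cZ(x,H)$ is the preimage of $H/\fb$ under a map to $\fg/\fb$. The fiber of this map over $0$ is finite, and Borel's theorem provides a point of it on any given component. Krull's theorem then determines the dimension of the component, and it shows that the component contains a curve lying over \emph{any} prescribed line through $0$ in $H/\fb$. We prescribe the line spanned by a principal nilpotent element. Over the non-zero points of this line, $\cZ(x,H)$ is smooth by the representation theory of $\mathfrak{sl}_2$. Since every component is treated in this way, irreducibility is not needed; we recover it at the end as an application (Corollary \ref{cor:irreducible}).

This observation, Lemma \ref{lem:components}, is the only ingredient that we claim as new. A fixed point argument is known for regular semisimple $x$ (\cite{DMPS}, \cite[Theorem 2.1]{BHL}), but there the fixed points are themselves smooth points, which fails in general (Example \ref{ex:Peterson}). Lemmas \ref{lem:finite} and \ref{lem:transversal} are classical facts going back to Steinberg (\cite{Steinberg}) and Kostant (\cite{Kostant63}). The passage from generic reducedness to reducedness was used for Hessenberg varieties in \cite{AT}, \cite{ADGH}, and \cite{AFZ}. The idea of combining the Borel-Weil-Bott theorem with Lemma \ref{lem:singular} is taken from \cite[Sect.\ 5]{AFZ}; we only substitute the usual Koszul complex for the induction on $H$ carried out there. All four lemmas are proved below in full. Apart from the basic theory of varieties and semisimple groups, the two theorems rely only on the textbook facts (A)--(D) stated in Sections \ref{sec:zeros} and \ref{sec:BWB}.

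\section{Background and notation}
\subsection{Regular Hessenberg varieties}
Let $n\geq1$ be the rank of $G$, and let $T\subset B$ be a maximal torus with Lie algebra $\ft$. We write $\Phi\supset\Phi^+\supseteq\Delta=\{\alpha_1,\dots,\alpha_n\}$ for the roots, the roots of $\fb$, and the simple roots. Thus $\fg=\fn^-\oplus\ft\oplus\fn$ and $\fb=\ft\oplus\fn$. A Hessenberg space has the form $H=\fb\oplus\bigoplus_{\alpha\in\Phi^+_H}\fg_{-\alpha}$ with $\Phi^+_H\subseteq\Phi^+$, and our standing assumption reads
\begin{align}\label{eq:dagger}
\Delta\subseteq\Phi^+_H.\tag{$\dagger$}
\end{align}
Pick non-zero vectors $E_i\in\fg_{\alpha_i}$ and $F_i\in\fg_{-\alpha_i}$, and put
\begin{align*}
f\coloneqq F_1+\dots+F_n,\qquad d\coloneqq\dim H/\fb,\qquad r\coloneqq\dim\fg/H.
\end{align*}
Then $\dim G/B=d+r$, and \eqref{eq:dagger} says that $f\in H$. From now on, $x$ denotes a regular element, so its centralizer $Z_G(x)$ has dimension $n$. We will also use the closed subset
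\begin{align*}
X(x,\fb)=\{gB\in G/B\mid\Ad(g^{-1})x\in\fb\}\subseteq X(x,H).
\end{align*}

\subsection{Zero schemes of sections}\label{sec:zeros}
Let $\cE$ be the sheaf of sections of the vector bundle $G\times_B(\fg/H)$, which has rank $r$. We define $\cZ(x,H)\subseteq G/B$ as the zero scheme of the section $gB\mapsto[g,\Ad(g^{-1})x+H]$. Its underlying reduced scheme is $X(x,H)$.

For $g\in G$, the map $z\mapsto g\exp(z)B$ identifies $\fn^-$ with an open neighborhood $U_g$ of $gB$ in $G/B$. Consider the morphism
\begin{align*}
\psi_g\colon U_g\to\fg/\fb\quad;\quad g\exp(z)B\mapsto\Ad(\exp(-z)g^{-1})x+\fb.
\end{align*}
Then $X(x,\fb)\cap U_g=\psi_g^{-1}(0)$ as sets. The lift $g\exp(z)$ trivializes $\cE$ over $U_g$, so that
\begin{align}\label{eq:local}
\cZ(x,H)\cap U_g=\psi_g^{-1}(H/\fb)\quad\text{as schemes.}
\end{align}

We will use the following standard facts.
\begin{itemize}
\item[(A)] (Borel; \cite[Theorem 10.4]{Borel}) A connected solvable linear algebraic group acting on a non-empty projective variety has a fixed point.
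\item[(B)] (Krull; \cite[Theorem 13.5]{Matsumura}) If $k$ regular functions on an irreducible variety $Y$ have a common zero, then every irreducible component of their zero set has dimension at least $\dim Y-k$.
\item[(C)] (\cite[Sects.\ 16 and 17]{Matsumura}) Let $\cZ$ be the zero scheme of a section of a locally free sheaf $\cE$ of rank $r$ on a smooth variety $M$, and suppose that $\cZ$ has pure codimension $r$. Then the Koszul complex
\begin{align}\label{eq:Koszul}
0\to\wedge^r\cE^\vee\to\dots\to\wedge^2\cE^\vee\to\cE^\vee\to\cO_M\to\cO_{\cZ}\to0
\end{align}
is exact, and $\cZ$ is Cohen-Macaulay. In particular, $\cZ$ has no embedded components, so it is reduced as soon as each irreducible component contains a smooth point of $\cZ$.
\end{itemize}

\section{Reducedness of the zero schemes}
This section is devoted to the following statement (cf.\ \cite[Theorem 2.1 and Proposition 3.6]{AFZ}).

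\begin{proposition}\label{prop:reduced}
The scheme $\cZ(x,H)$ has pure dimension $d$ and is reduced. Hence it coincides with $X(x,H)$.
\end{proposition}

We prepare three lemmas. The regularity of $x$ enters only through the first one.

\begin{lemma}\label{lem:finite}
The set $X(x,\fb)$ is finite.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\ft$ be the finite set of those $s$ for which $\alpha_1(s),\dots,\alpha_n(s)$ are all eigenvalues of $\ad x$. For $s\in\ft$ and $v\in\fn$, the operators $\ad(s+v)$ and $\ad s$ have the same eigenvalues, as one sees by ordering a basis of weight vectors of $\fg$ by height. Hence $g\mapsto\Ad(g^{-1})x$ maps the preimage of $X(x,\fb)$ in $G$ into $\Sigma+\fn$. The non-empty fibers of this map are cosets of $Z_G(x)$, so
\begin{align*}
\dim X(x,\fb)+\dim B\leq\dim\fn+n=\dim B.
\end{align*}
Thus $X(x,\fb)$ has no component of positive dimension.
\end{proof}

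The next lemma is the main step.

\begin{lemma}\label{lem:components}
Every irreducible component $C$ of $X(x,H)$ has dimension $d$. Moreover, there exist $g\in G$ and $t\in\C^\times$ such that $gB\in C$ and $\Ad(g^{-1})x\in tf+\fb$.
\end{lemma}

\begin{proof}
The Zariski closure of $\exp(\C x)$ in $G$ is a connected commutative group centralizing $x$. It preserves $X(x,H)$, and therefore also $C$. By (A), it fixes a point $g_0B\in C$. This means that $g_0^{-1}\exp(\C x)g_0\subseteq B$, so $g_0B\in X(x,\fb)$.

Put $Y\coloneqq C\cap U_{g_0}$, a dense open subset of $C$. By \eqref{eq:local}, the map $\psi_{g_0}$ restricts to a morphism
\begin{align*}
\psi\colon Y\to H/\fb\cong\C^d.
\end{align*}
The set $\psi^{-1}(0)$ contains $g_0B$, and it is finite by Lemma \ref{lem:finite}. We now apply (B) three times.
\begin{itemize}
\item[(1)] $Y$ is a component of the zero set of $r$ functions on $U_{g_0}\cong\C^{d+r}$. Hence $\dim Y\geq d$.
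\item[(2)] The non-empty finite set $\psi^{-1}(0)$ is the zero set of $d$ functions on $Y$. Hence $\dim Y\leq d$.
\item[(3)] By \eqref{eq:dagger}, the class of $f$ spans a line $\ell\subseteq H/\fb$. The non-empty set $\psi^{-1}(\ell)$ is the zero set of $d-1$ functions on $Y$. Hence $\dim\psi^{-1}(\ell)\geq1$.
\end{itemize}
By (1) and (2), we have $\dim C=d$. By (3), there is a point $g_0\exp(z)B$ of $\psi^{-1}(\ell)$ outside the finite set $\psi^{-1}(0)$, and $g=g_0\exp(z)$ has the required property.
\end{proof}

\begin{lemma}\label{lem:transversal}
If $y\in tf+\fb$ with $t\in\C^\times$, then $[y,\fg]+\fb=\fg$.
\end{lemma}

\begin{proof}
Define $h\in\ft$ by $\alpha_i(h)=2$ for all $i$. Write $h=\sum_ic_i[E_i,F_i]$, and put $e=\sum_ic_iE_i$. Since $[E_i,F_j]=0$ for $i\neq j$, the elements $e,h,f$ form an $\mathfrak{sl}_2$-triple. The weights of $\ad h$ are positive on $\fn$ and non-negative on $\fb$.

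The orthogonal complement of $[y,\fg]+\fb$ for the Killing form is $\{v\in\fn\mid[y,v]=0\}$. Suppose that it contains some $v\neq0$, and let $v_k$ be the non-zero component of $v$ of lowest weight $k$. Then $k>0$. The component of $[y,v]$ of weight $k-2$ is $t[f,v_k]$, so $[f,v_k]=0$. This is impossible, because $f$ kills no non-zero vector of positive weight in a finite-dimensional $\mathfrak{sl}_2$-module.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:reduced}$]
By Lemma \ref{lem:components}, the scheme $\cZ(x,H)$ has pure dimension $d$, that is, pure codimension $r$. In view of (C), it remains to show that it is smooth at the point $gB$ which that lemma provides on a given component. Put $y=\Ad(g^{-1})x\in tf+\fb$. By \eqref{eq:local}, the scheme is cut out in $U_g\cong\fn^-$ by the map $z\mapsto\Ad(\exp(-z))y+H$, whose differential at $z=0$ is
\begin{align*}
\fn^-\to\fg/H\quad;\quad z\mapsto[y,z]+H.
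\end{align*}
As $y\in H$, we have $[y,\fb]+\fb\subseteq H$. So Lemma \ref{lem:transversal} gives
\begin{align*}
\fg=[y,\fn^-]+[y,\fb]+\fb\subseteq[y,\fn^-]+H.
\end{align*}
The differential is therefore surjective, and the Jacobian criterion shows that $\cZ(x,H)$ is smooth at $gB$.
\end{proof}

The following example shows why one has to move away from the fixed point.

\begin{example}\label{ex:Peterson}
Take $G=\mathrm{SL}_3(\C)$ with the upper triangular Borel subgroup, $\Phi_H^+=\Delta$, and
\begin{align*}
x=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\quad
f=\begin{pmatrix}0&0&0\\1&0&0\\0&1&0\end{pmatrix},\quad
u=\begin{pmatrix}1&0&0\\a&1&0\\c&b&1\end{pmatrix}.
\end{align*}
We may take $g_0$ to be the identity, and $a,b,c$ are coordinates on $U_{g_0}$. The value $\psi_{g_0}(uB)$ consists of the $(2,1)$, $(3,2)$, and $(3,1)$ entries of $u^{-1}xu$, which are
\begin{align*}
c-a^2,\qquad ab-b^2-c,\qquad a^2b-(a+b)c.
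\end{align*}
So $\cZ(x,H)\cap U_{g_0}$ is the surface $a^2b=(a+b)c$, and it is singular at the fixed point $a=b=c=0$. The set $\psi^{-1}(\ell)$ is the curve given by $a^3=b^3$ and $2c=a^2+ab-b^2$. At all other points of this curve we have $a+b\neq0$, so the surface is smooth there.
\end{example}

\section{Cohomology groups of structure sheaves}
\subsection{Borel-Weil-Bott theorem}\label{sec:BWB}
For a weight $\lambda$ of $T$, let $\cL_\lambda$ be the sheaf of sections of $G\times_B\C_{-\lambda}$, where $\C_{-\lambda}$ is the one-dimensional $B$-module of weight $-\lambda$. Let $\rho$ be half the sum of the positive roots, and fix an inner product $(\ ,\ )$ on the real span of $\Phi$ that is invariant under the Weyl group. We say that a sheaf \emph{has no cohomology} if its cohomology vanishes in every degree, including degree $0$. We need only the following part of the Borel-Weil-Bott theorem.
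\begin{itemize}
\item[(D)] (\cite[II.5.5]{Jantzen}) We have $H^i(G/B,\cO_{G/B})=0$ for $i>0$. If $\lambda+\rho$ is orthogonal to some root, then $\cL_\lambda$ has no cohomology.
\end{itemize}

For $S\subseteq\Phi^+$, write $\gamma_S\coloneqq\sum_{\alpha\in S}\alpha$. The next statement is \cite[Lemma 5.1]{AFZ}, where it is deduced from a lemma of Macdonald (\cite{Macdonald}). We write out the classical argument behind it.

\begin{lemma}\label{lem:singular}
If $S$ is a non-empty subset of $\Phi^+\setminus\Delta$, then $\mu\coloneqq\rho-\gamma_S$ is orthogonal to some root.
\end{lemma}

\begin{proof}
Suppose not. Then $P\coloneqq\{\alpha\in\Phi\mid(\alpha,\mu)>0\}$ is a system of positive roots; let $\rho_P$ be half its sum. On each simple coroot of $P$, the integral weight $\mu$ takes a value at least $1$, and $\rho_P$ takes the value $1$. Hence $(\mu-\rho_P,\alpha)\geq0$ for all $\alpha\in P$.

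On the other hand, $\mu$ is half the sum of $Q\coloneqq(\Phi^+\setminus S)\cup(-S)$. Each of $P$ and $Q$ contains exactly one root from every pair $\pm\alpha$, so
\begin{align*}
0\leq(\mu-\rho_P,\rho_P)=-\sum_{\alpha\in P\setminus Q}(\alpha,\rho_P).
\end{align*}
Since $(\alpha,\rho_P)>0$ for $\alpha\in P$, this forces $P=Q$. Now $\Delta\subseteq Q=P$ implies $\Phi^+\subseteq P=Q$, which contradicts $S\neq\emptyset$.
\end{proof}

\subsection{Higher cohomology groups}
We can now prove the first theorem.

\begin{proof}[Proof of Theorem $\ref{thm:vanishing}$]
Let $1\leq k\leq r$. The weights of the $B$-module $\wedge^k(\fg/H)^*$ are the $\gamma_S$ with $S\subseteq\Phi^+\setminus\Phi^+_H$ and $|S|=k$. As $B$ is connected and solvable, $\wedge^k\cE^\vee$ has a filtration whose quotients are the corresponding sheaves $\cL_{-\gamma_S}$. These have no cohomology by \eqref{eq:dagger}, Lemma \ref{lem:singular}, and (D). Hence $\wedge^k\cE^\vee$ has no cohomology.

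By Proposition \ref{prop:reduced} and (C), the complex \eqref{eq:Koszul} is exact with $M=G/B$ and $\cZ=X$. Splitting it into short exact sequences, we find that the ideal sheaf of $X$ in $G/B$ has no cohomology. Therefore $H^i(X,\cO_X)\cong H^i(G/B,\cO_{G/B})$ for all $i$, and the latter group vanishes for $i>0$ by (D).
\end{proof}

\section{Family of regular Hessenberg varieties}
\subsection{Reducedness of the fibers}
For the second theorem, we only have to identify the equations of the reduced scheme $\Fam$.

\begin{proof}[Proof of Theorem $\ref{thm:fibers}$]
Fix $g\in G$. The automorphism
\begin{align*}
(g\exp(z)B,\ x)\mapsto(g\exp(z)B,\ \Ad(\exp(-z)g^{-1})x)
\end{align*}
of $U_g\times\greg$ carries $\Fam\cap(U_g\times\greg)$ onto $U_g\times(H\cap\greg)$. The ideal sheaf of the latter variety is generated by $r$ linear forms defining $H$ in $\fg$. Consequently, the ideal sheaf of $\Fam$ on $U_g\times\greg$ is generated by the $r$ coordinates of $\Ad(\exp(-z)g^{-1})x+H\in\fg/H$. For fixed $x$, these are the equations of \eqref{eq:local}. So the scheme-theoretic fiber of $\pi$ over $x$ is $\cZ(x,H)$, which is reduced by Proposition \ref{prop:reduced}.
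\end{proof}

\subsection{Irreducibility of the fibers}
The proofs of Theorems \ref{thm:vanishing} and \ref{thm:fibers} are now complete. As an application, we deduce the theorem of Precup on which the original proof was based. For this purpose only, we quote two results of Kostant.
\begin{itemize}
\item[(K1)] Two elements of $f+\fb$ that are conjugate under $G$ are conjugate under $B$ (\cite[Theorem 8]{Kostant63} and \cite[Theorem 1.2]{Kostant78}).
\item[(K2)] The centralizer of a regular element in the adjoint group of $\fg$ is connected (\cite[Proposition 14]{Kostant63}).
\end{itemize}
The $Z_G(x)$-orbit that appears in the following proof was studied by Abe-Crooks (\cite{AC}).

\begin{corollary}[{\cite{Precup}}]\label{cor:irreducible}
The variety $X(x,H)$ is irreducible, and its dimension is $|\Phi^+_H|$.
\end{corollary}

\begin{proof}
Let $C_1$ and $C_2$ be irreducible components. By Lemma \ref{lem:components}, they have dimension $d=|\Phi^+_H|$, and there are points $g_jB\in C_j$ with $\Ad(g_j^{-1})x\in t_jf+\fb$ and $t_j\neq0$. Multiplying $g_j$ on the right by a suitable element of $T$, we may assume that $t_j=1$. By (K1), there is $b\in B$ such that $g_2bg_1^{-1}\in Z_G(x)$, and this element sends $g_1B$ to $g_2B$. By (K2), the group $Z_G(x)$ acts on $G/B$ through a connected group, so it preserves $C_1$. Thus $g_2B\in C_1\cap C_2$. We saw in the proof of Proposition \ref{prop:reduced} that $g_2B$ is a smooth point of $X(x,H)$. It therefore lies on only one component, and $C_1=C_2$.
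\end{proof}

\end{document}
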